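# Sharp conditions for thermal light statistics in ensembles of independent two-level emitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when $N$ independent, motionless two-level atoms radiate light that obeys the Gaussian Moment Theorem up to order $M$. We bound the relative deviation nonperturbatively, for arbitrary positions of atoms and detectors. For a bounded number of observation directions, not all of them dark, we prove matching lower bounds. The theorem then holds if and only if $M^2\ll N$ and $MR\max|S|^2\ll N$, where $R$ is the single-atom ratio of coherent to incoherent emission and $S$ is the structure factor. If the number of directions is unrestricted, the worst-case threshold for incoherent emitters is $M\sim N^{1/3}$. At fixed order we give a necessary and sufficient criterion for all geometries, including dark directions.

## I. Introduction

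The statistical properties of a light field are contained in its Glauber correlation functions [1]. For thermal light, the Gaussian Moment Theorem (GMT) reduces this whole hierarchy to the first-order function [2]. Its lowest case, the Siegert relation, is a standard test of chaotic light [3], and violations of it have served as evidence for correlations between atoms [4]. Such an interpretation requires knowing how large a violation independent atoms can produce.

Independent atoms at rest depart from the GMT for two reasons. Each atom emits only one photon at a time, and the coherent parts of the atomic fields interfere. Both effects have been studied with trapped ions [5,6]. Closed expressions are known for autocorrelations of driven atoms [7] and for special detector arrangements around inverted atoms [8].

The work closest to ours is that of Bojer, Cidrim, Bachelard, and von Zanthier [9], who formulated a finite-$N$ condition and a spin-coherence condition for each order. Their finite-$N$ condition contains a factorial, so for a general geometry it reaches only orders $M\sim\ln N/\ln\ln N$. Their coherence conditions come from expansions in the forward direction. They point out that both can be relaxed for some directions, but do not determine the conditions for a given geometry.

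In this paper we replace these conditions by explicit inequalities that hold in every geometry. For the relative deviation, the factorial becomes the number of distinct observation directions, and we show that this factor is optimal. The coherence condition involves the actual structure factor, which gains a factor of order $N$ in a disordered cloud. We also prove when the conditions are necessary.

Our method maps the atoms onto bosons, so that the finite-$N$ deviation becomes a collision probability. Such probabilities are known from the bosonic birthday paradox [10,11] and from boson sampling with qubits [12]. The square-root threshold of Refs. [10,11] relies on an average over random interferometers, whereas our modes are fixed and nonorthogonal. Quantum central limit theorems [13] are also related, but they concern distances between states of a fixed number of modes.

Section II defines the system and the measure of deviation. Section III treats correlations with equal numbers of positive- and negative-frequency fields, and Sec. IV treats the full hierarchy. Section V compares atoms with classical emitters, and Sec. VI concludes. The proofs are in the appendices.

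## II. Atomic system and Gaussian Moment Theorem

We use the model of Ref. [9]. The atoms have fixed positions $\mathbf r_\mu$ and are in a product of identical states, pure or mixed, other than the ground state. Let

$$f=\langle\sigma^+\sigma^-\rangle-|\langle\sigma^-\rangle|^2>0,\qquad R=|\langle\sigma^-\rangle|^2/f,$$

and choose the global phase so that $\langle\sigma^-\rangle\ge0$. The far field and the structure factor are

$$E^+(\mathbf k)=\frac1{\sqrt{Nf}}\sum_{\mu=1}^N e^{-i\mathbf k\cdot\mathbf r_\mu}\sigma^-_\mu,\qquad S(\mathbf k)=\sum_{\mu=1}^N e^{i\mathbf k\cdot\mathbf r_\mu},\tag{1}$$

where $\mathbf k$ is the observed wave vector minus that of the laser.

Let $\mathcal K$ be a finite set of observation directions. Let $I$ and $J$ be lists of $m\ge0$ and $n\ge0$ elements of $\mathcal K$, with repetitions allowed. The equal-time correlation functions are

$$G(I,J)=\Big\langle\prod_{i\in I}E^-(\mathbf k_i)\prod_{j\in J}E^+(\mathbf k_j)\Big\rangle .\tag{2}$$

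The GMT predicts a sum over pairings, that is, a permanent:

$$G_{\rm th}(I,J)=\begin{cases}\operatorname{per}\,[G(\mathbf k_i,\mathbf k_j)]_{i\in I,\,j\in J},&m=n,\\0,&m\ne n.\end{cases}\tag{3}$$

Dividing each field by the square root of its mean intensity gives the normalized functions $g$ and $g_{\rm th}$.

Depending on the directions, $g_{\rm th}(J,J)$ ranges from $1$ to $n!$. We therefore measure deviations against the thermal signal:

$$\delta(I,J)=\frac{|g(I,J)-g_{\rm th}(I,J)|}{\sqrt{g_{\rm th}(I,I)\,g_{\rm th}(J,J)}},\qquad \Delta_M=\max_{I,J:\ m,n\le M}\delta(I,J).\tag{4}$$

For $I=J$, $\delta$ is the relative error of the GMT prediction for a coincidence rate. In general, the denominator is the Cauchy–Schwarz bound on $|g_{\rm th}(I,J)|$. Replacing $g$ by $G$ leaves $\delta$ unchanged. We say that the GMT holds up to order $M$ when $\Delta_M\to0$.

## III. Conditions for the GMT for $m=n$

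### A. Conditions for the GMT

At order $M$, the conditions of Ref. [9] are

$$\frac{M!\,M(M-1)}{2N}\ll1,\qquad \frac{M(M-1)}4N^2R^2\ll1 .\tag{5}$$

We describe the geometry by two numbers,

$$d=\min\{|\mathcal K|,M\},\qquad B=\max_{\mathbf k\in\mathcal K}\frac{|S(\mathbf k)|^2}{N}.\tag{6}$$

The first bounds the number of distinct directions in a list. The brightness $B$ equals $N$ in the forward direction and is of order one in a speckle pattern. We call a direction *dark* if $|S(\mathbf k)|^2\ll N$.

Our *finite-$N$ parameter* and *spin-coherence parameter* are

$$\epsilon=\frac{d\,M(M-1)}{2N},\qquad \chi=MR\,\min\big\{N,\ d(1+\sqrt B)^2\big\}.\tag{7}$$

In Appendix A we prove that, whenever $\epsilon\le1/2$ and $\chi\le1/4$,

$$\boxed{\ \delta(I,J)\le\big(\sqrt\epsilon+\sqrt2\,\chi\big)^2\qquad(m=n\le M)\ }\tag{8}$$

for all positions of atoms and detectors. Thus $\epsilon\ll1$ and $\chi\ll1$ suffice. For $M\ge2$ both follow from Eq. (5), and in general they are much weaker.

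The first condition in Eq. (5) controls the *absolute* deviation, for which the factorial cannot be avoided. Our derivation contains that bound as well [see Eq. (A5)]. Reference [9] notes that the factorial can be dropped in the forward direction and expects this to be the usual situation. Equation (8) shows that, for the relative deviation, $M!$ can always be replaced by $d\le M$.

As an example, take $N=10^6$, $R=0$, and a tolerance of 1%. For arbitrary directions, Eq. (5) guarantees this accuracy up to $M=5$. Equation (8) guarantees it up to $M=27$, and up to $M=100$ for two directions.

### B. Deviations from the GMT

#### 1. Incoherent emission and the cube-root law

For $R=0$, as in a fully inverted ensemble, Eq. (8) reads $\delta\le\epsilon$. Equality holds for the coincidence rate at $M=d=2$ when $S(\mathbf k_1-\mathbf k_2)=0$, since then $g=1-2/N$ and $g_{\rm th}=1$.

The following array shows that the factor $d$ is needed at all orders. Let $d\ge2$, let $M$ be a multiple of $d$, and let $N\ge d(d+13)$. Take a line of sites perpendicular to the laser, with unit vector $\mathbf e$ and any spacing $L$ larger than the wavelength.

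- Fill $N_1=(d+1)\lfloor N/(d+13)\rfloor$ consecutive sites.
- Put the other $N_0=N-N_1$ atoms on free sites whose indices are multiples of $d+1$.
- Observe in $d$ directions with $L\,\mathbf k_i\cdot\mathbf e=2\pi i/(d+1)$, for $i=1,\dots,d$.

If $J$ contains each direction $M/d$ times, Appendix B gives

$$1-\frac{g(J,J)}{g_{\rm th}(J,J)}\ge\frac12\big(1-e^{-\epsilon/52}\big),\qquad \frac{g(J,J)}{g_{\rm th}(J,J)}\to0\quad\text{as }\epsilon\to\infty .\tag{9}$$

The reason is that the sparse sublattice has a Bragg peak at every detector. It holds only a fraction of order $1/d$ of the atoms. Nevertheless, the GMT gives weight at least one half to events in which this sublattice supplies most of the $M$ photons. The restriction to one photon per atom therefore matters as soon as $M^2\sim N/d$.

Using as many directions as photons gives a *cube-root law*. For $R=0$ and $N\to\infty$, the supremum of $\Delta_M$ over all geometries tends to zero if and only if $M^3/N\to0$. It tends to one if $M^3/N\to\infty$. Orders too large for the construction are covered because this supremum is nondecreasing in $M$. In particular, $M^2\ll N$ is not sufficient in general.

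#### 2. Driven atoms

A pulse of area $\theta$ gives $R=\cot^2(\theta/2)$, and continuous driving with saturation parameter $s$ gives $R=1/s$ [9]. Since $\chi\le MNR$, Eq. (8) implies $\delta\le2\epsilon+4(MNR)^2$. The quadratic scaling found in Ref. [9] by a forward-direction expansion is thus an upper bound for every detector arrangement.

#### 3. Off-axis scaling in a frozen cloud

Suppose the positions are drawn independently and then held fixed. Suppose also that the mean of $S(\mathbf k)$ has modulus at most $\sqrt N$ on $\mathcal K$, as it does well outside the forward lobe.

By Hoeffding's inequality [14], a sum of $N$ independent variables in $[-1,1]$ differs from its mean by more than $x$ with probability at most $2e^{-x^2/2N}$. We apply this to $\operatorname{Re}S$ and $\operatorname{Im}S$ in each direction. With probability at least $1-\eta$, we obtain $\sqrt B\le1+2\sqrt{\ln(4|\mathcal K|/\eta)}$, and hence

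$$\chi\le4dMR\Big(1+\sqrt{\ln(4|\mathcal K|/\eta)}\Big)^2 .\tag{10}$$

Up to this logarithm, the coherence condition is $s\gg dM$, whatever the atom number. Reference [9] found independence of $N$ for disorder-averaged autocorrelations of orders two and three. Equation (10) applies to single realizations, to cross-correlations, and to every order with $\epsilon\le1/2$.

## IV. Conditions for the GMT including $m\ne n$

### A. Sufficient conditions

Again let $\epsilon\le1/2$ and $\chi\le1/4$. Appendix A gives

$$\delta(I,J)\le\tfrac43\,\chi^{|m-n|/2}\qquad(m\ne n;\ m,n\le M).\tag{11}$$

For $(m,n)=(M,M-1)$, the absolute deviation is thus at most $\frac43M!\sqrt{\chi/M}$. This proves the condition $M!\sqrt{NR}\ll1$ of Ref. [9] sufficient in every geometry. It also allows $N$ to be replaced there by $d(1+\sqrt B)^2$.

Together, Eqs. (8) and (11) give

$$\Delta_M\le2\epsilon+\tfrac43\sqrt\chi .\tag{12}$$

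Both terms are attained up to absolute constants. Equation (9) shows this for the first term. For the second, the same array satisfies (Appendix B)

$$\Delta_M\ge e^{-\chi}\sqrt\chi\,\Big(\tfrac1{104}-\sqrt{2\epsilon}-\tfrac43\chi\Big).\tag{13}$$

### B. Necessity of the conditions

There is also a lower bound for each individual geometry. Define

$$h=\max\Big\{\frac{M(M-1)}{2N},\ \sqrt{MRB}\Big\},\qquad \beta=\frac{B}{(1+\sqrt B)^2}.$$

If $B>0$ and $N\ge8/\beta$, then for all $M\ge1$ and all $R$ (Appendix B),

$$\Delta_M\ge\min\{h/2,\ \beta/48\}.\tag{14}$$

If in addition $h\le\beta/(24d)$, Eqs. (12) and (14) determine the deviation up to constants:

$$\tfrac12\,h\le\Delta_M\le\Big(2d+\tfrac43\sqrt{d/\beta}\Big)h .\tag{15}$$

Now let $N\to\infty$ with $d$ bounded and $B$ bounded away from zero. The order, the atomic state, and the positions may vary arbitrarily with $N$. Then

$$\boxed{\ \Delta_M\to0\iff \frac{M^2}{N}\to0\ \text{ and }\ \frac{MR}{N}\max_{\mathbf k\in\mathcal K}|S(\mathbf k)|^2\to0 .\ }\tag{16}$$

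The product $RB$ is the ratio of coherent to incoherent intensity at the brightest detector. The second condition says that this measurable ratio must be small compared with $1/M$.

### C. Dark directions

If all directions are dark, the structure factor at sums of wave vectors becomes relevant. At fixed order this case can be settled too. For fixed $M\ge2$ and $N\to\infty$, with no assumption on the geometry or on $R$, Appendix C shows that $\Delta_M\to0$ if and only if

$$\frac RN\to0\quad\text{and}\quad\Big(\frac RN\Big)^{q/2}\max_{\mathbf k_1,\dots,\mathbf k_q\in\mathcal K}|S(\mathbf k_1+\dots+\mathbf k_q)|\to0\quad(1\le q\le M).\tag{17}$$

For growing $M$, the assumption on $B$ in Eq. (16) cannot be removed. Consider a regular chain observed in one direction, chosen so that the phases $e^{i\mathbf k\cdot\mathbf r_\mu}$ run through all $N$th roots of unity. For $m,n<N$, the correlations with $m\ne n$ vanish, and the autocorrelation is (Appendix C)

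$$\frac{g^{(m)}}{m!}=p_m\sum_{j=0}^{m-1}\binom mjR^j\prod_{i=1}^j\frac{m-i}{N-i},\qquad p_m=\prod_{i=0}^{m-1}\Big(1-\frac iN\Big).\tag{18}$$

For $m=2$ this is the known value $g^{(2)}=2-2/N+4R/N$ [7]. Whenever $(1+R)^2m^3/N^2\to0$, it becomes

$$\frac{g^{(m)}}{m!}=\exp\Big[\Big(R-\frac12\Big)\frac{m^2}N\Big]\,[1+o(1)].\tag{19}$$

At $R=1/2$, that is, $s=2$, spin coherence cancels the leading finite-size effect. The GMT then holds for all $M\ll N^{2/3}$, whereas it fails for a fully incoherent ensemble at $M\sim N^{1/2}$.

## V. Comparison of two-level and classical emitters

Reference [9] found that the leading finite-$N$ deviation of the autocorrelation is half as large for classical dipoles with independent random phases as for atoms. This has a nonperturbative counterpart. For $R=0$, every geometry, and every list $J$, Appendix D shows that the coincidence rates satisfy

$$\tfrac12\,(g_{\rm th}-g)\le g_{\rm th}-g_{\rm cl}\le g_{\rm th}-g .\tag{20}$$

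A factor of two is therefore the largest possible ratio between the two deviations, at any order. It also follows that classical dipoles have the same worst-case threshold $M\sim N^{1/3}$.

## VI. Conclusion

We have bounded the deviation from the GMT for independent two-level atoms in arbitrary geometries. For a bounded number of directions that are not all dark, the resulting conditions are necessary and sufficient, even when the order grows with $N$. At fixed order, Eq. (17) covers all geometries. With many directions, the worst-case threshold falls from $N^{1/2}$ to $N^{1/3}$. The upper bounds extend to arbitrary product states (Appendix A), so exceeding them rules out independent two-level atoms at fixed positions.

Our results concern equal times, and most constants are not optimized. For growing order, we have not classified individual geometries in which all directions are dark or $d$ is unbounded. In particular, it remains open whether a typical disordered cloud needs the factor $d$.

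## Appendix A: Derivation of the upper bounds

### 1. Bosonic representation

Introduce one auxiliary bosonic mode $b_\mu$ per atom, and define

$$u_{j\mu}=\frac{e^{-i\mathbf k_j\cdot\mathbf r_\mu}}{\sqrt N},\qquad a_j^\dagger=\sum_\mu u_{j\mu}b_\mu^\dagger,\qquad |J\rangle=\prod_{j\in J}a_j^\dagger|0\rangle,\qquad D=\sqrt R\sum_\mu b_\mu .$$

Write $\|J\|$ for the norm of $|J\rangle$. The mean field is $\alpha_j=[D,a_j^\dagger]=\sqrt{R/N}\,S(\mathbf k_j)^*$, so $|\alpha_j|^2\le RB$. Let $\Pi$ project onto states with at most one boson in each mode $b_\mu$, and let $Q=1-\Pi$.

For a set $T$ of atoms, let $\sigma_T^\pm$ and $b_T^\dagger$ denote products over $T$. Since $(\sigma_\mu^-)^2=0$, the coefficient of $f^{-n/2}\sigma_T^-$ in $\prod_{j\in J}E^+(\mathbf k_j)$ equals the coefficient of $b_T^\dagger|0\rangle$ in $\Pi|J\rangle$.

Moreover, $e^Db_T^\dagger|0\rangle=\prod_{\mu\in T}(b_\mu^\dagger+\sqrt R)|0\rangle$. Two such vectors have the overlap

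$$(1+R)^{|T\cap T'|}R^{|T\triangle T'|/2}=f^{-(|T|+|T'|)/2}\langle\sigma_T^+\sigma_{T'}^-\rangle,$$

where $\triangle$ is the symmetric difference. Therefore

$$G(I,J)=\langle I|\Pi\,e^{D^\dagger}e^{D}\,\Pi|J\rangle .\tag{A1}$$

In particular, $G(\mathbf k_i,\mathbf k_j)=[a_i,a_j^\dagger]+\alpha_i^*\alpha_j$. Add one further mode $b_0$. By Wick's theorem, $G_{\rm th}(I,J)$ is the overlap of the vector $\prod_{j\in J}(a_j^\dagger+\alpha_jb_0^\dagger)|0\rangle=e^{b_0^\dagger D}|J\rangle$ with its counterpart for $I$.

We now sort both overlaps by boson number. Define

$$\psi_q^J=\frac{D^q\,\Pi|J\rangle}{q!},\qquad \phi_q^J=\frac{D^q|J\rangle}{\sqrt{q!}} .$$

Taking $n\ge m$ without loss of generality, we have

$$G(I,J)=\sum_{q\ge0}\langle\psi^I_q|\psi^J_{q+n-m}\rangle,\qquad G_{\rm th}(I,J)=\delta_{mn}\sum_{q\ge0}\langle\phi_q^I|\phi_q^J\rangle .\tag{A2}$$

Since $G_{\rm th}(J,J)\ge\|J\|^2$, it suffices to bound $|G-G_{\rm th}|$ in units of $\|I\|\|J\|$.

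### 2. Removing photons from a list

Suppose $\mathbf k_j$ occurs $\nu$ times in $J$. Then $|J\setminus j\rangle$ is in the range of $(a_j^\dagger)^{\nu-1}$, so it lies in the subspace where $a_j^\dagger a_j\ge\nu-1$. Hence

$$\|J\|^2=\langle J\setminus j|a_ja_j^\dagger|J\setminus j\rangle\ge\nu\,\|J\setminus j\|^2 .\tag{A3}$$

No orthogonality between the modes $a_j$ is needed. Without the factor $\nu$, this is Marcus's inequality for permanents [15].

Let the directions in $J$ have multiplicities $\nu_1,\dots,\nu_d$. There are $\prod_i\binom{\nu_i}{q_i}$ sublists $A$ that contain $q_i$ copies of direction $i$. For each of them, iterating Eq. (A3) gives

$$\|J\setminus A\|^2\le\|J\|^2\prod_i\frac{(\nu_i-q_i)!}{\nu_i!}.$$

Summing over $q_1+\dots+q_d=q$ with the multinomial theorem yields the first of the inequalities

$$\sum_{|A|=q}\|J\setminus A\|^2\le\frac{d^q}{q!}\|J\|^2,\qquad \sum_{|A|=q}\|J\setminus A\|\le\frac{(dM)^{q/2}}{q!}\|J\| .\tag{A4}$$

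The second follows by Cauchy–Schwarz, since the sum has at most $M^q/q!$ terms.

### 3. Finite-$N$ term

In the occupation basis one sees that $Q\le\frac12\sum_\mu b_\mu^{\dagger2}b_\mu^2$. Also, $b_\mu^2|J\rangle=\sum_ju_{j\mu}b_\mu|J\setminus j\rangle$. Cauchy–Schwarz then gives

$$\|b_\mu^2|J\rangle\|^2\le\frac nN\sum_j\|b_\mu|J\setminus j\rangle\|^2 .$$

Summing over $\mu$ produces the boson number $n-1$ on the right. With Eq. (A4),

$$\|Q|J\rangle\|^2\le\frac{n(n-1)}{2N}\sum_j\|J\setminus j\|^2\le\epsilon\,\|J\|^2 .\tag{A5}$$

Inserting instead $\|J\setminus j\|^2\le(n-1)!$ gives the absolute bound $n!\,n(n-1)/2N$ that appears in Eq. (5).

### 4. Spin-coherence terms

For $\epsilon\le1/2$, we show that

$$\|\psi_q^J\|\le\chi^{q/2}\|J\|,\qquad \|\phi_q^J\|\le\frac{\chi^{q/2}}{\sqrt{q!}}\|J\|,\qquad \|\phi_1^J-\psi_1^J\|\le\sqrt{2\epsilon\chi}\,\|J\| .\tag{A6}$$

First let $\chi=MNR$. The operator $D$ is $\sqrt{NR}$ times a normalized annihilation operator. Its norm on states with at most $M$ bosons is therefore $\sqrt\chi$. All three bounds follow, the last from $\phi_1^J-\psi_1^J=DQ|J\rangle$ and Eq. (A5).

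Now let $\chi=dM\gamma^2$, with $\gamma=\sqrt R(1+\sqrt B)$. We have

$$\frac{D^q|J\rangle}{q!}=\sum_{|A|=q}\Big(\prod_{j\in A}\alpha_j\Big)|J\setminus A\rangle .$$

Since $|\alpha_j|\le\gamma$, Eq. (A4) gives the bound on $\phi_q^J$.

For $\psi_q^J$ with $q\ge1$, start from

$$e^D\Pi|J\rangle=\sum_{\text{distinct }\mu_j}\ \prod_{j\in J}u_{j\mu_j}\big(b_{\mu_j}^\dagger+\sqrt R\big)|0\rangle .$$

Let $A$ label the factors that contribute $\sqrt R$. Then

$$\psi_q^J=\sum_{|A|=q}F_A\,\Pi|J\setminus A\rangle,\qquad F_A(T)=\sum_{\text{distinct }\mu_j\notin T}\ \prod_{j\in A}\sqrt R\,u_{j\mu_j},\tag{A7}$$

where the diagonal operator $F_A$ multiplies $b_T^\dagger|0\rangle$ by $F_A(T)$. Only sets with $|T|\le M-1$ occur.

Möbius inversion over the set partitions $\pi$ of $A$ [16] removes the constraint of distinct indices:

$$F_A(T)=\sum_\pi\prod_{C\in\pi}(-1)^{|C|-1}(|C|-1)!\;y_C,\qquad y_C=\sum_{\mu\notin T}\prod_{j\in C}\sqrt R\,u_{j\mu}.$$

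For $|C|\ge2$, we have $|y_C|\le N(R/N)^{|C|/2}\le R^{|C|/2}$. For $C=\{j\}$,

$$|y_{\{j\}}-\alpha_j|\le(M-1)\sqrt{R/N}\le\sqrt{2\epsilon R}\le\sqrt R .\tag{A8}$$

Thus $|y_C|\le\gamma^{|C|}$ in all cases. Counting permutations by their cycles gives $\sum_\pi\prod_C(|C|-1)!=q!$, so $|F_A(T)|\le q!\,\gamma^q$. Equations (A4) and (A7) now give the bound on $\psi_q^J$.

Finally,

$$\phi_1^J-\psi_1^J=\sum_j\big[\alpha_jQ+(\alpha_j-F_{\{j\}})\Pi\big]|J\setminus j\rangle .$$

By Eqs. (A5) and (A8), the $j$th term has norm at most

$$\big(\sqrt{RB\epsilon}+\sqrt{2\epsilon R}\big)\|J\setminus j\|\le\sqrt{2\epsilon}\,\gamma\,\|J\setminus j\|.$$

Summing with Eq. (A4) completes the proof of Eq. (A6).

### 5. Cases $m=n$ and $m\ne n$

For $m=n$, compare the two series in Eq. (A2) term by term, in units of $\|I\|\|J\|$.

- The terms with $q=0$ differ by $\langle I|Q|J\rangle$, whose modulus is at most $\epsilon$ by Eq. (A5).
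- The terms with $q=1$ differ by at most $2\sqrt{2\epsilon\chi}\sqrt\chi=2\sqrt{2\epsilon}\,\chi$.
- The remaining terms contribute at most $\sum_{q\ge2}(1+1/q!)\chi^q\le\frac32\chi^2/(1-\chi)\le2\chi^2$.

Adding the three contributions gives Eq. (8).

For $n>m$, the series for $G$ is bounded by $\chi^{(n-m)/2}/(1-\chi)$, which gives Eq. (11). Equation (12) follows because the right side of Eq. (8) is at most $2\epsilon+4\chi^2$, and $4\chi^2\le\frac43\sqrt\chi$.

### 6. Unequal atoms and couplings

For an arbitrary product state, discard the atoms in the ground state and absorb the phases of $\langle\sigma_\mu^-\rangle$ into the couplings. Any detected field can then be normalized as $E_j^+=\sum_\mu u_{j\mu}\sigma_\mu^-/\sqrt{f_\mu}$, with $\sum_\mu|u_{j\mu}|^2=1$.

The proof carries over with $D=\sum_\mu\sqrt{R_\mu}\,b_\mu$. For $|C|\ge2$, the bound $|y_C|\le\max_\mu R_\mu^{|C|/2}$ now follows from Cauchy–Schwarz. Equations (8), (11), and (12) therefore hold with

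$$\epsilon=\tfrac12dM(M-1)\max_{j,\mu}|u_{j\mu}|^2,\qquad \chi=M\min\Big\{\sum_\mu R_\mu,\ d\big(\max_\mu\sqrt{R_\mu}+\max_j|\langle E_j^+\rangle|\big)^2\Big\}.$$

## Appendix B: Derivation of the lower bounds

### 1. Arbitrary geometry

We use only the brightest direction, for which $|\alpha|^2=RB$. A list $J$ of $m$ copies of it has

$$\|J\|^2=m!,\qquad \|\Pi|J\rangle\|^2=m!\,p_m,\qquad G_{\rm th}(J,J)=m!\,(1+RB)^m,$$

with $p_m$ as in Eq. (18). Let $\epsilon_m$, $\chi_m$, and $h_m$ be the parameters at order $m$ with $d=1$.

Suppose first that $h_m\le\beta/8$. Since $\beta<1$, we have

$$\epsilon_m\le\tfrac18,\qquad \chi_m\le\frac{h_m^2}{\beta}\le\frac{h_m}8\le\tfrac1{64},\qquad (1+RB)^{-m}\ge1-h_m^2\ge\tfrac{63}{64}.$$

Also, $1-\epsilon_m\le p_m\le e^{-\epsilon_m}$. We show that $\Delta_m\ge h_m/2$.

*Case $h_m=\epsilon_m$.* Take $I=J$. The terms with $q=0$ contribute $1-p_m\ge\frac{15}{16}h_m$ to $(G_{\rm th}-G)/m!$. By Appendix A 5, the other terms contribute at most

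$$2\sqrt{2\epsilon_m}\,\chi_m+2\chi_m^2\le\frac{h_m}8+\frac{h_m}{256}$$

in modulus. Hence $\delta\ge\frac{63}{64}\big(\frac{15}{16}-\frac18-\frac1{256}\big)h_m\ge h_m/2$.

*Case $h_m=\sqrt m\,|\alpha|$.* Let $I$ have $m-1$ entries. The vector $\Pi|I\rangle$ has equal weight on all sets $T$ of size $m-1$. The average of $F_{\{j\}}(T)$ over these sets is $\alpha[1-(m-1)/N]$. Equation (A7) thus gives

$$\langle\psi_0^I|\psi_1^J\rangle=m!\,p_m\,\alpha .$$

In units of $\|I\|\|J\|=m!/\sqrt m$, this has modulus $p_mh_m\ge\frac78h_m$. The other terms of Eq. (A2) add up to at most $\frac43\chi_m^{3/2}\le h_m/48$. Hence $\delta\ge\frac{63}{64}\big(\frac78-\frac1{48}\big)h_m\ge h_m/2$.

This proves Eq. (14) when $h\le\beta/8$. Otherwise, let $m\le M$ be the first order with $h_m>\beta/8$.

- If $m\ge3$, then $h_{m-1}\ge h_m/3$. The result just proved gives $\Delta_M\ge h_{m-1}/2\ge\beta/48$.
- If $m\le2$, then $\epsilon_m\le1/N\le\beta/8$, so $\sqrt2\,|\alpha|>\beta/8$. The mean field alone gives $\Delta_M\ge|\alpha|/\sqrt{1+|\alpha|^2}\ge\beta/48$.

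### 2. Finite-$N$ deviation of the array

Put $t=N_0/N$ and $\tau=t/(1-t)$. The construction and $N\ge d(d+13)$ imply

$$\frac{12}{d+13}\le t\le\frac{13}d,\qquad \tau d\ge\frac{12d}{d+1}\ge8 .$$

Let $v$ be the uniform mode on the $N_0$ sparse sites. Let $z_0,\dots,z_d$ be the plane-wave modes on the consecutive sites, with phase steps $2\pi i/(d+1)$. All these modes are orthonormal because $d+1$ divides $N_1$. We have

$$a_i^\dagger=\sqrt t\,v^\dagger+\sqrt{1-t}\,z_i^\dagger,\qquad D=\sqrt{NR}\,\big(\sqrt t\,v+\sqrt{1-t}\,z_0\big).$$

Expand $|J\rangle=\prod_{i=1}^d(a_i^\dagger)^\nu|0\rangle$ binomially, with $\nu=M/d$. Different terms are orthogonal. The probability of finding $l$ bosons in mode $v$ is therefore

$$P_l\propto l!\,\tau^l\sum_{l_1+\dots+l_d=l}H(\mathbf l),\qquad H(\mathbf l)=\prod_i\binom\nu{l_i}\frac1{l_i!}.$$

Raising $l_i$ by one multiplies $H$ by $(\nu-l_i)/(l_i+1)^2$. Writing $l+1$ as the sum of the components of $\mathbf l'$, we find

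$$(l+1)\sum_{|\mathbf l'|=l+1}H(\mathbf l')=\sum_{|\mathbf l|=l}H(\mathbf l)\sum_i\frac{\nu-l_i}{l_i+1}.$$

The function $(\nu-x)/(x+1)$ is convex, so the inner sum is at least $d(M-l)/(l+d)$. Since $d\le M$,

$$\frac{P_{l+1}}{P_l}\ge\tau d\,\frac{M-l}{l+d}\ge\frac83>2\qquad(l\le M/2).$$

Summing the geometric series gives

$$\Pr(l>M/2)\ge\tfrac12,\qquad \Pr(l\le M/4)\le2^{1-M/4}.\tag{B1}$$

For $R=0$, Eq. (A2) shows that $g/g_{\rm th}=\|\Pi|J\rangle\|^2/\|J\|^2$. This is the probability that no site is multiply occupied. Given $l$, the bosons in mode $v$ are distributed independently and uniformly over $N_0$ sites. They occupy distinct sites with probability at most $e^{-l(l-1)/2N_0}$.

For $l>M/2$, we have $l(l-1)\ge M(M-1)/4$, so $l(l-1)/2N_0\ge\epsilon/52$. This proves the first part of Eq. (9).

For $M\ge8$ and $l>M/4$, we have $l(l-1)\ge M^2/32$, so

$$g/g_{\rm th}\le2^{1-M/4}+e^{-\epsilon/416}.$$

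Since $\epsilon\le M^2/2$, the limit $\epsilon\to\infty$ forces $M\to\infty$. This proves the second part.

### 3. Spin-coherence deviation of the array

Let $R>0$, $\epsilon\le1/2$, and $\chi\le1/4$. Every detector has $\alpha=t\sqrt{NR}$, and $B=t^2N\ge1$. Thus $\chi\le4dMRB\le676\,MNR/d$.

By Eq. (B1), the mean occupation of $v$ is at least $M/4$. Since $z_0|J\rangle=0$,

$$\alpha\sum_j\langle J\setminus j|\phi_1^J\rangle=\|D|J\rangle\|^2\ge\tfrac14NRtM\,\|J\|^2 .$$

By Eq. (A4), some $I=J\setminus j$ therefore satisfies

$$\frac{|\langle I|\phi_1^J\rangle|}{\|I\|\|J\|}\ge\frac14\sqrt{\frac{MNR}d}\ge\frac{\sqrt\chi}{104}.$$

The term $q=0$ of $G(I,J)$ equals $\langle I|\psi_1^J\rangle$, because $\Pi\psi_1^J=\psi_1^J$. By Eq. (A6), in units of $\|I\|\|J\|$, it differs from $\langle I|\phi_1^J\rangle$ by at most $\sqrt{2\epsilon\chi}$. The remaining terms contribute at most $\frac43\chi^{3/2}$. Equation (A6) also gives $G_{\rm th}(J,J)\le e^\chi\|J\|^2$, and likewise for $I$. This proves Eq. (13).

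## Appendix C: Derivation for dark directions

### 1. Fixed order

Put $X_\mu=\sum_ix_iu_{i\mu}^*$ and $Y_\mu=\sum_jy_ju_{j\mu}$. The moments are generated by

$$Z=\big\langle e^{\sum_ix_iE^-(\mathbf k_i)}e^{\sum_jy_jE^+(\mathbf k_j)}\big\rangle=\prod_\mu\big[(1+\sqrt RX_\mu)(1+\sqrt RY_\mu)+X_\mu Y_\mu\big].\tag{C1}$$

The logarithm of one factor is

$$\ln(1+\sqrt RX)+\ln(1+\sqrt RY)+\ln\Big[1+\frac{XY}{(1+\sqrt RX)(1+\sqrt RY)}\Big].$$

Let $\kappa_{m,n}$ denote a derivative of $\ln Z$ at zero, of order $m$ in the $x_i$ and order $n$ in the $y_j$. The first logarithm gives

$$\kappa_{q,0}=(-1)^{q-1}(q-1)!\,(R/N)^{q/2}S(\mathbf k_1+\dots+\mathbf k_q),$$

and the second gives the complex conjugates $\kappa_{0,q}$.

In the third logarithm, the coefficient of $X^mY^n$ is a polynomial in $\sqrt R$ of degree at most $m+n-2$. Hence $|\kappa_{1,1}|\le1$ and

$$|\kappa_{m,n}|\le C_M\Big(\frac{1+R}N\Big)^{(m+n-2)/2}\qquad(1\le m,n\le M),$$

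where $C_M$ depends only on $M$. When all four directions coincide, $\kappa_{2,2}=(4R-2)/N$.

It follows that Eq. (17) holds if and only if all cumulants with $m,n\le M$ other than $\kappa_{1,1}$ tend to zero uniformly.

Both Eq. (17) and $\Delta_M\to0$ imply $\max_j|\alpha_j|\to0$. In either case, $G_{\rm th}(J,J)$ stays between one and a constant, and $G(\mathbf k_i,\mathbf k_j)-\kappa_{1,1}\to0$.

Moments and cumulants with $m,n\le M$ are fixed polynomials in one another. The moments (3) are exactly those whose only nonzero cumulants are the $G(\mathbf k_i,\mathbf k_j)$. Since polynomials are uniformly continuous on bounded sets, Eq. (17) is equivalent to $\Delta_M\to0$.

### 2. Regular chain

For a single direction, put $w=xy/N$. Let $\Lambda(w)$ be the power series defined by

$$\Lambda+Rw/\Lambda=1+(1+R)w,\qquad\Lambda(0)=1 .$$

The factor of Eq. (C1) that belongs to the root of unity $\omega$ equals

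$$\Lambda\Big(1+\sqrt{R/N}\,\frac{x\omega}\Lambda\Big)\Big(1+\sqrt{R/N}\,\frac{y\omega^*}\Lambda\Big).$$

Since $\prod_\omega(1+z\omega)=1-(-z)^N$, we have $Z=\Lambda^N$ up to multiples of $x^N$ or $y^N$. For $m,n<N$, the moments with $m\ne n$ therefore vanish, and

$$g^{(m)}=(m!)^2N^{-m}\,[w^m]\Lambda^N,$$

where $[w^m]$ extracts a coefficient.

With $\Lambda=1+\zeta$, the defining equation becomes $\zeta=w[1+R\zeta/(1+\zeta)]$. Lagrange inversion [16] gives

$$[w^m]\Lambda^N=\frac Nm[\zeta^{m-1}](1+\zeta)^{N-1}\Big(1+\frac{R\zeta}{1+\zeta}\Big)^m=\frac Nm\sum_{j=0}^{m-1}\binom mj\binom{N-1-j}{m-1-j}R^j,$$

which is Eq. (18).

For the asymptotics, put $\xi=Rm^2/N$. The $j$th term of the sum in Eq. (18) is

$$\frac{\xi^j}{j!}\prod_{i=1}^j\frac{(m-i+1)(m-i)N}{m^2(N-i)} .$$

The $i$th factor lies in $[0,1]$ and is at least $1-(2i-1)/m$. The product thus lies between $1-j^2/m$ and $1$. These bounds remain true for the absent terms $j\ge m$ if their product is taken to be zero.

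The sum therefore lies between $e^\xi[1-(\xi^2+\xi)/m]$ and $e^\xi$. For $m\le N/2$, we also have

$$\ln p_m=-\frac{m^2}{2N}+O\Big(\frac mN+\frac{m^3}{N^2}\Big).$$

All error terms vanish when $(1+R)^2m^3/N^2\to0$, which proves Eq. (19).

## Appendix D: Derivation for classical emitters

For $R=0$, the classical field is $\sum_\mu u_{j\mu}e^{i\varphi_\mu}$, with independent uniform phases. Its first-order correlations equal those of the atoms, so $g_{\rm th}$ is the same.

The monomials $\prod_\mu e^{in_\mu\varphi_\mu}$ are orthonormal under the phase average. The vectors $\prod_\mu(b_\mu^\dagger)^{n_\mu}|0\rangle$ are orthogonal, with squared norm $\prod_\mu n_\mu!$. Hence

$$g_{\rm cl}(J,J)=\langle J|W|J\rangle,\qquad W=\prod_\mu\frac1{(b_\mu^\dagger b_\mu)!}.$$

The diagonal operator $W$ equals one on the range of $\Pi$ and lies between $0$ and $1/2$ on the range of $Q$. Thus $\frac12Q\le1-W\le Q$. Taking the expectation value in $|J\rangle$ gives Eq. (20).
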